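\documentclass[a4paper, 11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{Hamilton-laceable and Hamilton-connected $I$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every connected bipartite $I$-graph is Hamilton-laceable, which solves a problem posed by Bonvicini and Pisanski. For $n\geq 1000$ we also determine the Hamilton-connected graphs $I(n,p,q)$. Among the connected non-bipartite ones, the only exceptions are the generalized Petersen graphs $G(n,2)$ with $n\not\equiv 1,3\pmod 6$ and the graphs with $n$ even that contain a triangle. Hence the conjectures of Alspach and Liu and of Pensaert on Hamiltonian paths in generalized Petersen graphs hold for all bipartite graphs and for all but finitely many of the others. We construct a spanning union of a path and cycles with the help of the associated quartic graph, and join its components by local switches. For bipartite graphs on at most $200$ vertices we rely on a published computation of Dupuis and Wagon.

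\vspace{0.2cm}\noindent {\bf Keywords:} generalized Petersen graphs, $I$-graphs, Hamiltonian paths, Hamilton-connected, Hamilton-laceable.

\vspace{0.2cm}\noindent {\bf MSC:} 05C45, 05C25, 05C38.
\end{abstract}

\section{Introduction.}

A graph is \emph{Hamilton-connected} if any two of its vertices are the ends of a spanning path. A bipartite graph is \emph{Hamilton-laceable} if this holds for any two vertices from different classes. Either property forces every edge of a cubic graph to lie on a Hamiltonian cycle.

We study these properties for $I$-graphs. For $n\geq 3$ and $1\leq p,q\leq n-1$ with $p,q\neq n/2$, the graph $I(n,p,q)$ has vertices $v_i,u_i$ ($i\in\Z_n$), outer edges $v_iv_{i+p}$, inner edges $u_iu_{i+q}$ and spokes $v_iu_i$. It is connected exactly when $\gcd(n,p,q)=1$. The generalized Petersen graph $G(n,q)$ is $I(n,1,q)$. Alspach \cite{Al} determined the Hamiltonian generalized Petersen graphs, and his result was extended as follows.

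\begin{theorem}[Bonvicini and Pisanski, \cite{BP}]\label{th_BP}
The only connected $I$-graphs without a Hamiltonian cycle are, up to isomorphism, the graphs $G(n,2)$ with $n\equiv 5\pmod 6$.
\end{theorem}

Extensions to bicirculants of higher degree can be found in \cite{BPZ}. Much less is known about paths with prescribed ends. Alspach and Liu \cite{AL} conjectured that $G(n,q)$ with $\gcd(n,q)=1$ is Hamilton-connected or Hamilton-laceable, unless it is one of the graphs in Theorem \ref{th_BP}. Pensaert \cite{Pe} conjectured the same conclusion for $q>2$ and $n>3q$, and proved it for $n=3q+1$. Alspach and Qin \cite{AQ} treated $G(4m,2m-1)$, and the cases $q\leq 3$ are settled in \cite{AL,Ri,Va}. Richter \cite{Ri} showed that the problem is finite for each fixed $q$. We will use the following two results.

\begin{theorem}[\cite{AL,Ri}]\label{th_AL}
The prism $G(n,1)$ is Hamilton-connected for odd $n$ and Hamilton-laceable for even $n$. The graph $G(n,2)$ is Hamilton-connected if and only if $n\equiv 1,3\pmod 6$.
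\end{theorem}

\begin{theorem}[Dupuis and Wagon, \cite{DW}; by computer]\label{th_DW}
Every connected bipartite $I$-graph with $n\leq 100$ is Hamilton-laceable.
\end{theorem}

The characterization of the Hamilton-laceable $I$-graphs is left as a problem in \cite{BP}. Our main theorem solves it, and treats the non-bipartite graphs up to a finite number.

\begin{theorem}\label{th_main}
Let $G=I(n,p,q)$ be connected.
\begin{enumerate}
\item If $G$ is bipartite, then it is Hamilton-laceable.
\item If $G$ is not bipartite and $n\geq 1000$, then $G$ fails to be Hamilton-connected if and only if either $G\cong G(n,2)$ with $n\not\equiv 1,3\pmod 6$, or $n$ is even and $G$ contains a triangle.
\end{enumerate}
\end{theorem}

In Section \ref{sec_quartic} we describe spanning subgraphs in the quartic graph obtained by contracting the spokes. This viewpoint is taken from \cite{BP} and from the lattice diagrams of \cite{Al}. Section \ref{sec_switch} shows how to join cycles without knowing their global course. Section \ref{sec_tiles} places the two given vertices in a rectangle, and Section \ref{sec_good} contains the main construction. Graphs for which the rectangles are too narrow are treated in the Appendix.

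\section{Spanning subgraphs and the associated quartic graph.}\label{sec_quartic}

Let $G=I(n,p,q)$ be connected. The lattice
\[L=\{(x,y)\in\Z^2: xp+yq\equiv 0\pmod n\}\]
has index $n$, and contracting the spokes of $G$ gives the square grid modulo $L$. We call its vertices \emph{sites} and put $a=(1,0)$, $b=(0,1)$. Outer vertices and edges are of the \emph{horizontal kind}, and inner ones are of the \emph{vertical kind}. Reflecting or exchanging the axes replaces $G$ by an isomorphic $I$-graph, and we do so freely. A vector $(x,y)$ is \emph{even} or \emph{odd} according to the parity of $x+y$. The graph $G$ is bipartite if and only if all vectors of $L$ are even.

Fix distinct vertices $\sigma,\tau$. Let $s,t\in\Z^2$ represent their sites. We call $t-s$ a \emph{lift} if it is odd when $\sigma,\tau$ have the same kind, and even otherwise. A lift exists unless $G$ is bipartite with $\sigma,\tau$ in the same class, and it may be changed by any even vector of $L$. \emph{Except in Section \ref{sec_main}, we assume that a lift exists and that $\sigma,\tau$ are not adjacent.}

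A $2$-factor of $G+\sigma\tau$ that contains the new edge $\sigma\tau$ is \emph{admissible}. It is \emph{good} if it is a single cycle. A good subgraph gives a Hamiltonian path of $G$ from $\sigma$ to $\tau$.

A walk in the grid is \emph{alternating} if its edges are alternately horizontal and vertical. Borrowing the word from mirror curves, we call an alternating walk from $s$ to $t$ a \emph{mirror} if its first edge has the kind of $\sigma$ and its last edge has the kind of $\tau$. For a lift, the first condition implies the second. Take a mirror and some closed alternating walks, usually boundaries of unit \emph{squares}. Assume that the interior sites of the mirror and the sites of the closed walks are pairwise distinct modulo $L$. Call these sites \emph{turns} and all other sites \emph{crossings}. The sites $s,t$ may be of either sort.

Delete from $G$ the edges of all these walks and the spokes at all crossings. No edge is deleted twice, since $\sigma,\tau$ are not adjacent. Thus $\sigma,\tau$ lose two edges each and every other vertex loses one. Adding $\sigma\tau$ gives an admissible subgraph. We regard $\sigma\tau$ as standing in for the first edge of the mirror at $\sigma$ and for the last edge at $\tau$. With this convention, a row and a column pass straight through each crossing. Each turn is passed once, and is named NE, NW, SE or SW after the two edges used there.

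North and east are the \emph{positive} directions. When we travel along a cycle, the sign of the direction changes from positive to negative at an SW turn and from negative to positive at an NE turn. It does not change at the other turns.

An edge from an NE turn $(x,y)$ to an NW turn $(x+1,y)$ is the \emph{base} of a \emph{south finger}. The finger consists of the base and of the two columns running north from it. North and west fingers are defined in the same way. A cycle formed by two columns with a south base and a north base is a \emph{loop}. A \emph{wave} is an alternating walk that stays in two consecutive rows, or columns, and advances along them in one direction. Both a wave and a chain of squares placed side by side produce consecutive fingers on each side.

\section{Switches and their applications.}\label{sec_switch}

Consider an admissible subgraph as above. A rectangle of sites is \emph{free} if its sites are crossings and the grid edges inside it are not deleted. To \emph{switch} a free square is to add it to the closed walks. Let the square lie in columns $x,x+1$ and rows $y,y+1$, and name the eight edges leaving it by their direction and their row or column. After the switch they are joined in the pairs
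\begin{equation}\label{eq_switch}
W_yS_x,\qquad E_yS_{x+1},\qquad W_{y+1}N_x,\qquad E_{y+1}N_{x+1}.
\end{equation}
Given a set $\Omega$ of edges, we call a cycle \emph{loose} if it has no edge in $\Omega$. The statements of this section will also be used in rotated and reflected form.

\begin{lemma}\label{lem_switch}
Suppose that the square above is switched.
\begin{enumerate}
\item[(a)] If its two rows and two columns lie on four different cycles, these are joined into one.
\item[(b)] Let its columns form a south finger whose cycle does not contain row $y+1$. Then these two cycles are joined, except that the part of the finger below the square is inserted into row $y$.
\item[(c)] Let $W_y$ and $W_{y+1}$ lead to $\Omega$ without returning to the square. Suppose that $E_y$ and $E_{y+1}$ are not joined by a path of the subgraph avoiding $\Omega$ and the square. Then no cycle through the switched square is loose.
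\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow by tracing \eqref{eq_switch}. In (c), a loose cycle must avoid the two western turns. It therefore consists of eastern turns and of old paths between the edges $E_y,E_{y+1},S_{x+1},N_{x+1}$. We use (c), and assert it, only when column $x+1$ lies on a loose cycle. That cycle contains neither row, so none of these old paths joins a row to a column. One of them must then join $E_y$ to $E_{y+1}$, which is excluded.
\end{proof}

Thus (c) always carries the hypothesis that \emph{column $x+1$ lies on a loose cycle}. If the cycle of the finger in (b) contains neither row, the switch inserts it in two pieces into the two rows. We say that the cycle is \emph{absorbed}.

\begin{lemma}\label{lem_sweep}
Consider a free rectangle with three rows and columns $c_0,\dots,c_1$, containing no edge of $\Omega$. Suppose that each row, followed from the west side, leads to $\Omega$ without returning to the rectangle. Then we can switch squares of the rectangle so that every loose cycle of the result is an old loose cycle containing none of the columns $c_0+1,\dots,c_1$.
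\end{lemma}

\begin{proof}
Let $c>c_0$ be the last column on a loose cycle. Follow the middle row eastwards from column $c$. Before reaching $\Omega$, it can come back along at most one of the other two rows, since either of them takes it to $\Omega$. So Lemma \ref{lem_switch}(c) applies to one of the two squares in columns $c-1,c$. Switch this square and continue with the columns $c_0,\dots,c-2$.
\end{proof}

\begin{lemma}\label{lem_fingers}
Let two south fingers occupy four consecutive columns, which form a free rectangle with the rows $2,\dots,m$, where $m\geq 3$. If every cycle contains one of the fingers or one of the rows $3,\dots,m$ of this rectangle, then there is a good subgraph.
\end{lemma}

\begin{proof}
To \emph{use} a finger at row $y$ means to apply Lemma \ref{lem_switch}(b) in rows $y-1,y$. What remains of the finger lies on the cycle of row $y-1$ and can be used at any row up to $y-2$. We establish the following statement for decreasing $y$.

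\smallskip
$P(y)$: the cycles of the two original fingers and of the rows $y,\dots,m$ have been joined into a cycle $K$. One finger lies on $K$ and is available at row $y-1$. The other lies on $K$ or on the cycle of row $y-1$, and is available at row $y-2$.
\smallskip

If the two fingers and the rows $m-1,m$ lie on four different cycles, switch the middle square in these rows. This gives $P(m-1)$. Otherwise take the fingers in turn, and use each at row $m$ if it is not yet on the cycle of that row. If at most one is used, $P(m)$ holds. If both are used, then row $m-1$ lay on one of the three cycles joined, and $P(m-1)$ holds.

Given $P(y)$ with $y>3$, use the first finger at row $y-1$ if that row is not on $K$. This gives $P(y-1)$, with the fingers exchanged. Once row $3$ is reached, all cycles have been joined.
\end{proof}

A \emph{snake} is a sequence of consecutive columns, each joined to the next by a base. A \emph{window} is a free rectangle with rows $2,\dots,m$, $m\geq3$, whose columns form either four loops or a snake of nine columns beginning with a south finger. If $m=3$, we also allow two loops or a snake of five columns.

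\begin{lemma}\label{lem_window}
If every cycle meets a given window, then there is a good subgraph.
\end{lemma}

\begin{proof}
We first join rows $2$ and $3$ with the last two loops, or with the last five columns of the snake. For loops, use Lemma \ref{lem_switch}(a) if the two rows lie on different cycles, and absorb both loops otherwise. Five columns of a snake contain a south finger and a north finger that are disjoint. Use the first to join the snake to row $3$ and then the second to join it to row $2$, omitting unnecessary switches. In the short windows this leaves one cycle. In the long ones, apply Lemma \ref{lem_fingers} to the first four columns.
\end{proof}

\section{Tiles of the lattice $L$.}\label{sec_tiles}

A \emph{tile} is a rectangle $R=[0,\ell)\times[0,h)$ together with a basis
\[e=(\ell,k),\quad f=(-r,h),\qquad |k|<h,\quad |r|<\ell,\quad kr\geq 0,\]
of $L$. Then $n=\ell h+kr$. For $k,r\geq 0$, the union of $R$ and $S=[\ell-r,\ell)\times[h,h+k)$ is the familiar L-shaped fundamental domain (compare \cite{WC}). Exchanging the axes gives the case $k,r\leq 0$. In both cases column $x$, on leaving $R$ at the top, returns to $R$ as column $x+r \bmod \ell$. Row $y$, on leaving at the right, returns as row $y-k\bmod h$.

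Any box $|x|<\ell_0$, $|y|<h_0$ without non-zero vectors of $L$ yields a tile with $\ell\geq\ell_0$ and $h\geq h_0$. Indeed, widen the box until a vector $e$ appears on its side, and then heighten it until a vector $f$ appears on its top. The triangle $0,e,f$ contains no other point of $L$, so $e,f$ is a basis. If $kr<0$, one of $e\pm f$ would lie inside the box.

\begin{lemma}\label{lem_lifts}
Let $G$ be non-bipartite, let $n\geq1000$, and suppose that $L$ has no non-zero vector in $[-4,4]^2$. Up to symmetry, there is a tile with $\ell,h\geq5$ for which one of the following holds.
\begin{enumerate}
\item[(a)] There is a lift $(-X,Y)$ with $0\leq X<\ell$ and $0\leq Y<h$.
\item[(b)] The vector $e=(\ell,-j)$ is odd, and $r=0$ or $j\leq4$. There is a lift $(-X,Y)$ with $X=\ell$, where either $0\leq Y<j$, or $j=r=0$ and $0<Y<h$.
\item[(c)] We have $h\leq8$ and $1\leq r\leq8$, and there is a lift $(x,y)$ with $n/2\leq hx+ry\leq n$.
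\end{enumerate}
\end{lemma}

\begin{proof}
Take a tile with $\ell,h\geq5$. By symmetry we may assume that $k,r\geq0$ and that $e$ is odd. Suppose that (a) fails, so that no lift lies in $B=(-\ell,\ell)\times(-h,h)$. Let $z=(x,y)\in R\cup S$ be congruent to $t-s$ modulo $L$. Either $z-e$ or $z$ is a lift.

In the first case $x=0$, and $y>0$ because $\sigma\neq\tau$. Since $z-f\in B$, the vector $f$ is even. Then $z-e-f\notin B$, so $r=0$ or $y\leq k$. In the second case $z\in S$. Since $z-e-f\in B$, the vector $f$ is again even. Then $z-2e-f\notin B$, so $x=\ell-r$ or $y\leq2k$.

Let $r=0$. We are in the first case, and up to sign the lifts include $-e-(0,y')$ with $0<y'\leq h/2$. If $k=0$, add $f$ to obtain (b). Otherwise, reflect the $x$-axis if necessary and reduce modulo $f$, so that $e=(\ell,-j)$ with $h/2\leq j<h$. This gives (b) with $Y=j-y'$.

Let $r>0$. Using $e-z$ or $z-f$ we obtain, up to sign, a lift
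\[d=(\ell+i,y'),\qquad 0\leq i<r,\quad 0\leq y'<k,\]
where $i=0$ or $h\leq2k$. The box $|x|<\ell+r$, $|y|<k$ contains $d$ and no non-zero vector of $L$, so (a) holds for another tile if $k\geq5$. Let $k\leq4$. If $i=0$, a reflection gives (b). If $i>0$, then $h\leq8$. For $r\leq8$, one of $d$ and $2e-d$ satisfies (c). For $r\geq9$, start again with the tile of width $r$ obtained from the box $|x|<r$, $|y|<h+k$. Its basis contains the even vector $-f$. After the axes are exchanged to make $e$ odd, its height is $r\geq9$. So the case $i>0$, $k\leq 4$ cannot recur.
\end{proof}

\section{Good subgraphs of $I$-graphs.}\label{sec_good}

\subsection{Method of construction.}

Take a tile with $\ell,h\geq5$ and a lift $(-X,Y)$ as in (a) or (b) of Lemma \ref{lem_lifts}. Here $G$ may be bipartite. If the kinds of $\sigma,\tau$ differ, we assume that $\sigma$ is vertical; this is achieved by exchanging them and applying a half-turn. We construct an admissible subgraph, called the \emph{frame}, whose turns lie in the first two rows and the first two columns of $R$.

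Put $s=(X,0)$ and $t=(0,Y)$. Let $s'=s+a$ if $\sigma$ is horizontal and $s'=s+b$ otherwise, and define $t'$ likewise. If $s'$ or $t'$ is outside $R$, translate all four points so that $t'=(0,Y)$. Now $s'$ lies in rows $0,1$ and $t'$ in columns $0,1$. Both lie in $R$, apart from the \emph{exceptional case} in which $X=\ell$ and $\sigma,\tau$ have the same kind. In that case $s'=(\ell,0)$ and $j-Y$ is even. If the kind is horizontal, we replace $s'$ by $s-a$. If it is vertical, we keep $s'$, which represents the site $(0,j)$.

The mirror begins with the edge $ss'$ and ends with $t't$. Between $s'$ and $t'$ it follows
\begin{itemize}
\item a westward wave in rows $0,1$, if $t'$ lies in these rows;
\item otherwise, a northward wave in columns $0,1$, if $s'$ lies in these columns;
\item otherwise, a westward wave up to $(1,1)$ and then a northward wave.
\end{itemize}
A wave visits both sites of each column, or row, after its first one, so the walk reaches $t'$. It arrives along the right kind of edge because $t-s$ is a lift. Its interior sites are distinct modulo $L$.

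Next we place squares side by side in rows $0,1$, as many as fit in $R$. We begin in the first column $x\geq2$ beyond the turns of the mirror. We do the same in columns $0,1$, beginning in the first row $y\geq2$ above $t'$. In the vertical exceptional case we omit the square containing $(0,j)$, if there is one.

For $Y=0$ and $X\leq\ell-3$ we also allow a \emph{shifted frame}. Here $s,t$ lie in row $0$, the point $t'$ lies in column $2$, and the squares in columns $0,1$ begin in row $1$.

\begin{lemma}\label{lem_frame}
Every cycle of a frame meets a free rectangle $Q$, which is $[2,\ell)\times[2,h)$, possibly enlarged by row $h$ or by column $\ell$.
\end{lemma}

\begin{proof}
The rectangle $Q_0=[2,\ell)\times[2,h)$ is free. Call the turns $(x,1)$ with $x\geq2$ and $(1,y)$ with $y\geq2$ \emph{inner}. A cycle through an inner turn meets $Q_0$. Row $1$ contains an inner turn, and so does column $1$ unless a square was omitted. Let $C$ be a cycle that avoids $Q_0$.

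We claim that $C$ has no NE turn. An NE turn that is not inner is $(1,1)$, or $s'$ in row $0$, or $t'$ in column $0$. From $(x,0)$ with $2\leq x<\ell$, and from $(0,y)$ with $y\geq2$, the cycle goes straight into $Q_0$. From $(1,1)$ it goes east to an inner turn. From $s'=(1,0)$ it goes to the SE turn $(1,1)$ and then to an inner turn, and the case $t'=(0,1)$ is symmetric. Finally, $s'$ may represent $(0,0)$, with $j=r=0$. Then $\ell$ is odd, and the cycle goes east to the SW turn $(2,0)$ and then south into column $2$ of $Q_0$. This proves the claim.

Hence $C$ can be traversed in positive directions only. The edge $\sigma\tau$ acts as an SW turn, except in the horizontal exceptional case, where it continues a row. If $C$ had no turn, it would contain a whole row or column of $R$ without turns, and so would meet $Q_0$. Thus $C$ has SE and NW turns alternately. An SE turn of $C$ is neither inner nor $(1,1)$, so it lies in row $0$. It is the last turn $(w,0)$ of that row, because a further turn would be SW. In the exceptional case the last turn is itself SW, and $C$ does not exist. Otherwise, by symmetry, the only NW turn of $C$ is the last turn $(0,z)$ of column $0$.

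So $C$ is unique, and consists of a row from $(w,0)$ to $(0,z)$ and a column from $(0,z)$ to $(w,0)$. Each of them ends at its first return to $R$. If $k,r\geq0$, this gives $w=r$ and $z=h-k$. The row of $C$ then runs from $(0,h)$ to $(\ell,h)$ through crossings, and we add row $h$ to $Q_0$. If $k,r\leq0$, we add column $\ell$ in the same way.
\end{proof}

\subsection{Constructions of good subgraphs.}

\begin{proposition}\label{pro_nonbip}
If $n\geq1000$ and (a) or (b) of Lemma \ref{lem_lifts} holds, then there is a good subgraph.
\end{proposition}

\begin{proof}
Take the unshifted frame, and then exchange the axes if necessary so that $\ell\geq h$. Call $x\in\Z_\ell$ \emph{regular} if $3\leq x\leq\ell-3$, the site $(x,1)$ lies on a south base, and $(x,0)$ lies on a north base. The other values are $-2,\dots,2$, at most three values around the end of the mirror in these rows, and at most four around an omitted square. When a square is omitted in these rows, the end of the mirror spoils only its own column. So the irregular values are covered by two intervals with $8$ elements in all, or, in case (b) only, by three intervals with $10$ elements in all.

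\smallskip\noindent\textbf{Case 1: $h\leq6$.}
Here $n<11\ell$, so $\ell\geq91$. The values $x$ for which $x$ or $x+r$ is irregular are covered by six intervals with $20$ elements in all. Hence there are $11$ consecutive columns of $Q$, each belonging to a south and to a north finger. They contain a window, with all the rows of $Q$, whose two neighbouring columns belong to south fingers. Let $\Omega$ consist of the edges of the window. Apply Lemma \ref{lem_sweep} in rows $2,3,4$ to the columns of $Q$ on each side of it. A remaining loose cycle could meet $Q$ only in the two neighbouring columns. But each of these is joined by a base to another column of $Q$. So no cycle is loose, and Lemma \ref{lem_window} applies.

\smallskip\noindent\textbf{Case 2: $h\geq7$.}
Since $n<2\ell^2$, we have $\ell\geq23$. In case (b) we have $n\leq\ell^2+4\ell$, so $\ell\geq30$. In either case there are seven consecutive regular values, and hence four consecutive south fingers. Let $\Omega$ consist of the bases of the two middle fingers and of the edges between these fingers in the rows $y\geq3$ of $Q$. Let $\Omega'$ contain, in addition, the edge between rows $3$ and $4$ of every column of $Q$.

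Choose three consecutive columns of $Q$ outside the four fingers. Apply Lemma \ref{lem_sweep} to $\Omega'$ in these columns and in rows $3,2$. Afterwards every cycle meets $\Omega'$. Now apply that lemma to $\Omega$ in rows $4,5,6$, on each side of the two middle fingers. As in Case 1, no cycle remains loose. Lemma \ref{lem_fingers} completes the proof.
\end{proof}

In the bipartite case there are more lifts, and less room is needed.

\begin{proposition}\label{pro_bip}
Let $G$ be bipartite, let $n>100$, and suppose that $L$ has no non-zero vector in $[-4,4]^2$. Then there is a good subgraph.
\end{proposition}

\begin{proof}
We first choose the tile. If $L$ has a non-zero vector in $[-5,5]^2$, we obtain a tile with $h=5$ and $|r|\leq5$. Then $n\leq5\ell+20$, so $\ell\geq17$. Otherwise let $(\ell,k)$ and $(r',\ell')$ be vectors of $L$ with $|k|,|r'|\leq5$ and with $\ell,\ell'>0$ minimal. We may assume that $\ell\geq\ell'$. There is a tile of width $\ell$ and height $h\geq6$, and $100<n\leq\ell\ell'+25$ gives $\ell\geq9$. If $\ell=9$, parity forces the two vectors to be $(9,5)$ and $(-5,9)$, up to reflection. Then $h=9$.

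Every vector of $L$ is even. The L-shaped fundamental domains give a lift with $X\leq\ell/2$, $Y\leq h-1$, and a lift with $X\leq\ell-1$, $Y\leq h/2$. For $h\geq6$, use the second if $\sigma,\tau$ are both vertical and the first otherwise. For $h=5$, use the first. In that case, if $Y>0$, adding $\pm f$ replaces $Y$ by $5-Y$ and keeps $X\leq\ell-3$. We use this to make $Y$ even for horizontal $\tau$ and odd for vertical $\tau$. In every case $s',t'\in R$ without translation. Take the shifted frame when it is defined, and the ordinary frame otherwise.

The sites $(1,1),\dots,(w,1)$ and $(1,1),\dots,(1,z)$ are now turns, where $w\geq\ell-2$ and $z\geq h-2$. The edges between consecutive ones are alternately used and deleted. The turn $(1,1)$ has one of three types.
\begin{itemize}
\item SW: rows $2,3$ form a west finger, and the south fingers begin with columns $2,3$.
\item SE: rows $2,3$ form a west finger, and the south fingers begin with columns $3,4$. This occurs only if $X=0$ or $Y=0$.
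\item NE: row $2$ is joined to column $2$, rows $3,4$ form a west finger, and the south fingers begin with columns $3,4$. By the choice of $Y$, this occurs only if $h\geq6$.
\end{itemize}

In type SE, a reflection changes the signs of $k,r$ and preserves $X,Y,w$. Since $\ell\geq9$, we can choose it so that $2+r\not\equiv1,w\pmod\ell$. Then the cycle of column $2$ contains another row or column of $Q$. Indeed, on its return to $R$, column $2$ either enters another column of $Q$ or reaches an SW turn or $\sigma\tau$. In the latter cases the cycle has an NE turn, and this is an inner turn different from $(2,1)$.

Let $\Omega$ consist of the bases of the first two south fingers and of the edges between these fingers in the rows $y\geq3$ of $Q$. Apply Lemma \ref{lem_sweep} to the columns of $Q$ east of the two fingers. Use rows $3,4,5$ in type NE and rows $2,3,4$ otherwise; row $2$ then leads to $\Omega$ through the west finger. The first of these columns forms a finger with the second, except when $\ell=9$ in types SE and NE. So a loose cycle can only contain column $7$ when $\ell=h=9$, or column $2$ in type NE.

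Suppose that column $7$ is on a loose cycle. Apply Lemma \ref{lem_sweep} to columns $6,7$ and rows $6,7,8$. This switches a square in rows $y,y+1$ with $y\geq6$, and joins row $y$ to a base through column $6$. Remove the rows from $y$ upwards from $\Omega$. Apply Lemma \ref{lem_sweep} to these rows and to the columns $3,4,5$, which lead south to the bases. Now only the cycle of column $2$ can be loose, and the two fingers are untouched below row $y$.

Suppose finally that column $2$ is on a loose cycle, so that the type is NE. Switch the square in columns $2,3$ and rows $4,5$. Lemma \ref{lem_switch}(c) applies, since row $4$ leads westwards through the west finger to $\Omega$. Row $4$ is now joined to a base through column $3$. Remove from $\Omega$ its rows from $4$ upwards, and apply Lemma \ref{lem_sweep} to these rows and the columns $4,5,6$.

No cycle is loose now. Lemma \ref{lem_fingers} applies, with $m$ the highest row left in $\Omega$.
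\end{proof}

The remaining lattices have a short vector. The proof of the following statement is given in Section \ref{sec_appendix}.

\begin{lemma}\label{lem_thin}
Let $n>100$ if $G$ is bipartite and $n\geq1000$ otherwise. There is a good subgraph in case (c) of Lemma \ref{lem_lifts}. There is also one if $f=(-r,h)$ belongs to a basis of $L$, where $(h,r)=(2,2)$, or $h\in\{3,4\}$ and $0\leq r\leq h$, provided that $n$ is odd when $(h,r)=(3,0)$.
\end{lemma}

\section{Proof of the main Theorem.}\label{sec_main}

\begin{proof}[Proof of Theorem~{\rm\ref{th_main}}]
By Theorem \ref{th_DW} we may assume that $n>100$. By Theorem \ref{th_AL} we may exclude $G(n,1)$ and $G(n,2)$.

Suppose that $n$ is even and $G$ has a triangle. Then we may assume that $(0,3)\in L$, so the inner edges form $n/3$ triangles, arranged cyclically. Contract them. Since $n/3$ is even, the resulting cubic graph is bipartite, and its classes have equal size. A Hamiltonian path of $G$ between two outer vertices enters each triangle exactly once, so it gives a Hamiltonian path of the contracted graph. Hence no Hamiltonian path joins two outer neighbours of the same triangle, and $G$ is not Hamilton-connected.

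In the remaining cases let $\sigma,\tau$ be distinct vertices, from different classes if $G$ is bipartite. By Theorem \ref{th_BP}, $G$ has a Hamiltonian cycle. It contains outer edges, inner edges and spokes, so its rotations cover all edges. This settles adjacent $\sigma,\tau$.

Let $\sigma,\tau$ be non-adjacent. By symmetry, a non-zero vector of $L$ of least maximum norm has the form $(-r,h)$ with $0\leq r\leq h$. It belongs to a basis. The pairs $(h,r)=(1,0),(2,0)$ are excluded by the definition of an $I$-graph, while $(1,1)$ and $(2,1)$ give $G(n,1)$ and $G(n,2)$. For the other pairs with $h\leq4$, use Lemma \ref{lem_thin}. For $h\geq5$, use Proposition \ref{pro_bip} if $G$ is bipartite. Otherwise use Lemma \ref{lem_lifts}, followed by Proposition \ref{pro_nonbip} or Lemma \ref{lem_thin}.
\end{proof}

None of the exceptions in Theorem \ref{th_main} satisfies the hypotheses of the conjectures in \cite{AL,Pe}. So the conjecture of Alspach and Liu holds for every even $n$ and for every $n\geq1000$. Pensaert's conjecture holds for all bipartite graphs and for every $n\geq1000$.

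We have not settled the non-bipartite graphs with $n<1000$. It remains a finite problem to decide whether there are further exceptions among them.

\section{Appendix. Proof of Lemma~{\rm\ref{lem_thin}}.}\label{sec_appendix}

\subsection{The case $r=0$.}

Here $G$ consists of $m=n/h$ \emph{layers}, arranged cyclically. In each layer we write $u_j$ ($j\in\Z_h$) for the vertices of the inner cycle and $v_j$ for their outer neighbours. A \emph{cut} is the set of $h$ outer edges between consecutive layers. Going once around the graph rotates the rows. The layers of $\sigma$ and $\tau$ divide the cuts into two arcs.

\smallskip\noindent\textbf{Case 1: $h=3$, $m$ odd.}
Write $\Z_3=\{i,j,k\}$. In a layer without $\sigma,\tau$ we use a path $v_ju_ju_iu_kv_k$ and let row $i$ pass. On the arc with an even number of cuts, each cut omits one row, and consecutive cuts omit different rows. This gives two paths along the arc. On the other arc the cuts use alternately one row and three rows, beginning and ending with one row, and successive single rows differ. This gives one path along the arc.

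If $v_j$ is an end, use $v_iu_iu_ju_kv_k$ in its layer. If $u_j$ is an end, use $u_jv_j$ and $v_iu_iu_kv_k$. In both cases each outer vertex needs one more edge, on a side of our choice.

Let $\sigma,\tau$ lie in different layers, in rows $j,j'$ compared along the shorter arc. At $\sigma$ send row $j$ into the odd arc. At $\tau$ send a row $i'\neq j'$ into it. Send the other rows into the even arc. This gives a Hamiltonian path. The only constraints are $i'=j$ if an arc has one cut, and $i'\neq j$ if an arc has two or three cuts. They can be met unless there is a single cut and $j=j'$. In that case send the same row $i\neq j$ into this cut at both ends. We need the two paths of the even arc to exchange the rows $j,k$. Each of its $m-2$ layers exchanges the omitted row with one of the paths. As $m-2$ is odd and at least $3$, every odd permutation can be obtained, including the one required.

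If $\sigma,\tau$ lie in one layer, they are $v_j,v_k$ or $v_j,u_k$. Use the paths $v_j$ and $v_ku_ku_ju_iv_i$, or the paths $u_kv_k$ and $v_ju_ju_iv_i$, and join them along the odd arc.

\smallskip\noindent\textbf{Case 2: $h=4$.}
Here $m\geq26$. We use two patterns.

In the \emph{odd pattern} each cut omits one row, which changes by $\pm1$ at each layer. The two rows concerned are joined through all four inner vertices, and three paths run along the arc. We may also insert three cuts that omit row $j$, use only row $j$, and omit row $j$. The two layers between them use all spokes and a perfect matching of the inner cycle. The choice of this matching decides which of two possible pairs of paths is joined on each side. We choose first one matching and then the other so that no cycle is closed on that side. Then everything that enters the arc becomes one cycle. On an arc with at least $13$ cuts, we can do this for any first and last omitted rows with the right parity.

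In the \emph{even pattern} each cut uses two neighbouring rows, and the next cut uses the other two. The layer uses all spokes and a perfect matching of the inner cycle. It either lets two paths through or turns both back, as we choose. The sequence of cuts $\{j,j+1\}$, $\Z_4$, $\{j,j+1\}\pm1$ also lets two paths through. So on an arc with at least $13$ cuts, the first and last pairs are arbitrary, and we may let the paths through or turn them back once. One of these choices makes everything that enters the arc one cycle.

Choose a lift $(d,y)$ with $0\leq d\leq m$, exchanging $\sigma,\tau$ if necessary. We use the odd pattern on the arc of $d$ cuts and the even pattern on the other arc. It suffices to arrange that every cycle enters the longer arc.

Let $0<d<m$. For an end in row $0$ we have the following layers and their images under $j\mapsto-j$.
\[
\begin{array}{c|l|c|c|c}
\text{end}&\text{paths in the layer}&\text{odd side}&\text{even side}&\text{the end leads to}\\\hline
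v_0&v_0u_0u_3u_2u_1v_1&1,2,3&2,3&\text{odd side}\\
v_0&v_2u_2u_1u_0u_3v_3&0,1,3&1,2&\text{odd side}\\
v_0&v_2u_2u_1u_0u_3v_3&1,2,3&0,1&\text{even side}\\
u_0&u_0v_0,\ v_1u_1u_2u_3v_3&0,2,3&1,2&\text{odd side}\\
u_0&u_0u_1v_1,\ v_2u_2u_3v_3&0,2,3&0,1&\text{even side}
\end{array}
\]
The omitted row is even for $v_0$ and odd for $u_0$. Since $(d,y)$ is a lift, the parity condition on the odd arc always holds. When the end leads to the odd side, the other two paths pass through the layer.

If the even arc is the shorter one, let $\sigma$ lead to the odd side and let two paths run through the even arc. Whichever pair of rows reaches $\tau$, the table has a layer for it. If the odd arc is shorter, let $\sigma$ lead to the even side and let three paths run through the odd arc. Whichever row is omitted last, there is a layer in which $\tau$ leads to the odd side. In both cases every cycle enters the longer arc.

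If $\sigma,\tau$ lie in one layer, the following table covers all pairs up to symmetry.
\[
\begin{array}{c|l|c|c}
\text{ends}&\text{paths in the layer}&\text{left}&\text{right}\\\hline
v_0,v_1&v_0u_0u_1u_2u_3v_3&2,3&1,2\\
v_0,u_2&v_0u_0u_1v_1,\ u_2u_3v_3&1,2&2,3\\
u_0,u_2&u_0u_1v_1,\ u_2u_3v_3&0,1,2&0,2,3\\
v_0,u_1&u_1u_0u_3u_2v_2&1,2,3&0,1,3\\
v_0,v_2&v_0u_0u_3u_2u_1v_1&1,2,3&3
\end{array}
\]
Complete the first two by the even pattern and the others by the odd pattern. In the last line, the next cut omits row $3$. The last three pairs have a lift only if the vectors $(m,k)\in L$ are odd, and this is the parity condition required.

\subsection{The case $r\geq1$.}

On the cylinder $\Z^2/\langle f\rangle$ define the \emph{height} $\varphi(x,y)=hx+ry$. It increases in the positive directions. The grid modulo $L$ is the quotient of the cylinder by a vector $e$ with $\varphi(e)=n$. Put $s=0$ and $\Phi=\varphi(t)$. By adding multiples of $2e$ and exchanging $\sigma,\tau$, we get $0\leq\Phi\leq n$. If $G$ is bipartite or $f$ is odd, we may also replace $\Phi$ by $n-\Phi$. It therefore suffices to treat
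\begin{itemize}
\item \emph{long} lifts, $\Phi\geq n/2$, for $(h,r)\neq(3,2)$;
\item \emph{short} lifts, $\Phi\leq n/2$, for $n\geq1000$ and $(h,r)$ one of $(2,2)$, $(3,1)$, $(3,2)$, $(3,3)$, $(4,2)$, $(4,4)$.
\end{itemize}
A \emph{staircase} is an alternating walk with positive steps.

For a long lift we first adjust the end. Call $\sigma,\tau$ \emph{aligned} if they have the same kind, with corresponding step $\delta\in\{a,b\}$, and $t+i\delta=e$ on the cylinder for some $i\geq1$. Then $i\geq2$. We put $t^*=t+\delta$ and give it the opposite kind. If they are not aligned, put $t^*=t$, with the kind of $\tau$. In both cases $\Phi^*=\varphi(t^*)\leq n$.

We will construct a mirror from $s$ to $t^*$ whose interior sites have heights strictly between $0$ and $\Phi^*$. In the aligned case we append the step back to $t$. Then $t^*$ is an NE turn joined straight to $\sigma$. Follow the path from $\tau$ in the aligned case and from $\sigma$ otherwise. It starts in a negative direction and cannot reach the other end at a positive height without an NE turn. Consequently:
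\begin{itemize}
\item[$(*)$] every cycle has an NE turn other than $t^*$, or descends from height $\Phi$ to height $0$.
\end{itemize}

\smallskip\noindent\textbf{Case 3: long lift, $h\geq4$.}
Write $t^*=(x,y)$, with $y\geq1$, and $y\geq2$ if $t^*$ is vertical. Take an eastward wave in rows $0,1$ with $j$ steps south, followed by a staircase. Then
\[x=y+2j+\varepsilon,\qquad \Phi^*=(h+r)y+2hj+h\varepsilon,\]
where $\varepsilon+1$ is the number of horizontal ends among $\sigma,t^*$. If the first step south is in column $c\in\{1,2\}$, then the south fingers occupy the columns $c,\dots,c+2j-1$. Their bases contain all NE turns other than $t^*$. The north fingers include the pairs of columns $c+2i-1-r$, $c+2i-r$ for $1\leq i<j$. If $y\geq4$ or $\Phi^*\leq n-2r$, then rows $2,3$ above the south fingers have heights below $n$ and are free.

Suppose that there is a window with rows $2,\dots,h-1$ containing the columns $c,c+1$. Together with the bases of its columns, it separates the subgraph on the cylinder. By $(*)$, every cycle that misses the window contains a south finger. Absorb these cycles into rows $2,3$, and apply Lemma \ref{lem_window}. It remains to choose $y$, which can be changed by $2h$, and by $h$ if $f$ is even.

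If $n\geq1000$, take $4\leq y\leq2h+3$. Since $h,r\leq8$, we get $j\geq12$, and the window exists.

Otherwise $G$ is bipartite, $h=4$, $r\in\{2,4\}$ and $\Phi^*>50$. The columns $c-1,\dots,c+3$ form a snake as soon as $j\geq2+r/2$. If $\Phi^*\geq85$, take $4\leq y\leq7$, which gives $j\geq4$. If $\Phi^*<85$, take $y$ minimal. For $r=2$ we have $\Phi^*\leq30+8j$, so $j\geq3$. For $r=4$ we may exchange the axes so that $t^*$ is horizontal. Then $j\geq4$ unless $t^*$ is $(10,3)$, $(10,4)$, $(11,4)$ or $(9,4)$. Exchanging the axes again turns the first three into $(11,2)$, $(12,2)$, $(12,3)$ modulo $f$, for which $j=5$. In the last case $n=104$ and $t=t^*=13a$ on the cylinder. After exchanging $\sigma,\tau$, the pair is aligned and $\Phi^*=56$, a case already treated.

\smallskip
For $h\leq3$ we use \emph{blocks}. A block is a piece of the subgraph that lies between two heights and contains no cycle. Its \emph{inlet} is the matching formed by the pairs of strands from below that it joins. Its \emph{outlet} is the corresponding matching above. The other strands pass through. Two matchings are \emph{compatible} if their union has no cycle, a common pair counting as a cycle.

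Suppose that every cycle enters a stretch of the cylinder where we place blocks. The rest of the subgraph joins some of the strands below this stretch in pairs. We extend these pairs to a maximum matching, and choose the first block with a compatible inlet. We then count this block with the rest and choose the last block, in the same way, with a compatible outlet. We call these \emph{terminal blocks}. They close no cycle.

\smallskip\noindent\textbf{Case 4: long lift, $(h,r)=(2,2),(3,1),(3,3)$.}
Put $N=h+r-1$. Along a staircase through the sites $(i,i)$ and $(i+1,i)$, exactly $N$ strands run up the cylinder. The strand through $(i,i)$ passes $(i+r,i+r-1)$ and then $(i+N,i+N)$. Label it $i\in\Z_N$. Translation by $a+b$ adds $1$ to the labels.

A \emph{gate} replaces a step $a$ by the $N$ steps $a,-b,a,\dots,a$, and translates the rest of the staircase accordingly. If $h=r$, we also allow gates on steps $b$, with $a,b$ exchanged. The $(N-1)/2$ SW turns of a gate are lower than its $(N-1)/2$ NE turns, so it is a block that lets one strand through. The mirror ends at $t^*$ provided that the number of gates on steps $a$, minus the number on steps $b$, has a prescribed residue modulo $(N+1)/2$. If the first and last gates are terminal blocks and consecutive gates are compatible, then by $(*)$ the subgraph is good.

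Let $N=3$. We use two or three gates on steps $a$, according to the prescribed parity. Since $\Phi^*>50$, the staircase has at least $11$ such steps. So each gate can be given its own three consecutive steps $a$, away from the ends. Choose the first gate, then the last, and then the middle one if it is needed. Each choice has at most two compatibility conditions, and each condition forbids one position.

Let $N=5$. Number the steps $0,\dots,d-1$, where $d=\Phi^*/3\geq17$. The strand through the $i$th site of a staircase has label $i/2\in\Z_5$. The inlet of a gate on step $i$ is the reflection of $\Z_5$ fixing $i/2$: for $i=0$, its SW turns $(-1,1)$ and $(-2,2)$ join the labels $\pm1$ and $\pm2$. Likewise its outlet is the reflection fixing $(i+1)/2$. Hence gates at distance $g\geq2$ are compatible unless $g\equiv1\pmod5$.

A maximum matching on five strands is incompatible with a reflection only if they share a pair or the unmatched strand. This excludes at most three reflections. We can therefore place terminal gates on one of the steps $1,\dots,4$ and on one of $d-5,\dots,d-2$. Their distance is $g\geq8$. One intermediate gate can be put at distance $2$ or $4$ from the first, or alternatively at distance $3$ or $5$. These two options contribute the residues $1$ and $-1$. For residue $0$, use no intermediate gate if $g\not\equiv1\pmod5$, and use gates at distances $3$ and $8$ otherwise.

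\smallskip\noindent\textbf{Case 5: short lift.}
Take a zigzag of $2|j|$ alternating steps with sum $j(b-a)$, followed by a staircase. By changing the lift we can take $0\leq j<(h+r)/2$ if $f$ is even, and $|j|\leq2$ for $(3,2)$. In the latter case $\Phi\geq1$, as $\sigma,\tau$ are not adjacent. The staircase must gain height $\Phi+j(h-r)>-r$, so its number of steps is non-negative.

For even $f$, the sites of the zigzag have $y-x=1,\dots,2j$, which shows that the interior sites of the mirror are distinct. For $(3,2)$ this follows from the heights of the zigzag, which form an initial segment of
\[(-3,-1,-4,-2),\quad(2,-1,1,-2),\quad(3,1,4,2)\quad\text{or}\quad(-2,1,-1,2).\]
In all cases no SW turn is higher than an NE turn or than $t$. If the last step is positive, the path from $\tau$ rises past the whole mirror. If it is negative, there is no staircase, and the path from $\sigma$ descends without meeting a turn. So every cycle enters the zone of heights between $\Phi+6$ and $n-6$. This zone has no turns. Its strands are the rows $R_y$ ($y\in\Z_h$) and the columns $C_x$ ($x\in\Z_r$). As $n\geq1000$, it has room for all blocks below, with any shifts of the indices. We name a square by its south-west corner.

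\smallskip\emph{The pairs $(4,2)$ and $(4,4)$.}
With a new origin inside the zone, place five squares in rows $0,1$ and columns $1,\dots,10$. The columns $2,\dots,5$ form two loops. Let $\Omega$ consist of the bases of all the new fingers and of the edges of rows $2,3$ between these loops. A loose cycle must contain one of the four corners of the chain. The corners $(1,1)$ and $(10,0)$ lead along their columns to bases. For $(10,1)$, apply Lemma \ref{lem_sweep} to columns $9,10$ and rows $2,3,4$; row $4$ leads west to the turn $(10,0)$ and so to $\Omega$. Treat $(1,0)$ symmetrically. A finger touched by these switches is now joined to row $2$ or $3$. Absorb the cycles of the other fingers as necessary, keeping the two loops. Lemma \ref{lem_window} applies.

\smallskip\emph{The pair $(3,2)$.}
The squares $(0,0),(2,0)$ form a block $P$ with inlet and outlet $\{R_0C_0,R_1C_1\}$. The squares $(0,0),(0,2)$ form a block $P'$ with inlet $\{R_0C_0,R_1R_2\}$ and outlet $\{R_0C_1,R_1R_2\}$. Each lets one strand through. Write $(i,j,k)$ for the matching $\{R_iC_0,R_jC_1\}$ that misses $R_k$. All six triples arise from translates of $P$, and distinct triples with the same cyclic order are compatible.

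The matching $\{C_0C_1,R_0R_1\}$ is compatible with $(2,0,1)$. The matching $\{R_0C_0,R_1R_2\}$ is compatible with both $(1,2,0)$ and $(2,1,0)$. By symmetry, every maximum matching is compatible with a triple, so we can use translates of $P$ as terminal blocks. Put $P'$ between them. Its inlet and outlet are compatible with triples of both cyclic orders. So at most one more translate of $P$ on each side gives a good subgraph.

\smallskip\emph{The pairs $(2,2)$, $(3,1)$ and $(3,3)$.}
Let $P$ be the square $(0,0)$, together with the square $(2,0)$ if $r=3$. It lets two strands through. Its inlet and outlet are
\[
\begin{array}{c|c|c}
(h,r)&\text{inlet}&\text{outlet}\\\hline
(2,2)&R_0C_0&R_1C_1\\
(3,1)&R_0C_0&R_1C_0\\
(3,3)&R_0C_0,\ C_1C_2&R_1C_0,\ C_1C_2
\end{array}
\]
For a translate of $P$, each is determined by its row--column pair. Every perfect matching $M$ is compatible with one of them. Indeed, if $r=3$ and $M$ pairs two columns, take one of these columns and a row that $M$ pairs with a row. Otherwise take any row--column pair outside $M$. So translates of $P$ can serve as terminal blocks. Four ends remain between them. It suffices to show that, without closing a cycle, we can either let two strands through or turn both back. One of these choices gives a single cycle.

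For $(2,2)$, an outlet followed by an inlet lets two strands through if the pairs differ in exactly one index. It turns them back if the pairs differ in both. Thus any outlet and inlet can be connected through, using at most one intermediate square. One more square turns the strands back first.

For $h=3$, two strands pass through if the rows of the two pairs differ and, for $r=3$, their columns differ as well. An intermediate translate of $P$ can satisfy this on both sides. To turn the strands back, use instead a closed walk around the cylinder. Its steps are $a,b,-a,b,-a,b$ for $r=1$ and $a,-b,a,-b,a,-b$ for $r=3$. Its inlet and outlet are perfect matchings in which every column is paired with a row. It has three translates to consider, and a given row--column pair belongs to the inlet of exactly one and to the outlet of exactly one. One translate therefore avoids the pairs of both terminal blocks, and this translate is compatible with both.

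This completes the proof of Lemma \ref{lem_thin}.\qed

\begin{thebibliography}{99}

\bibitem{Al} B. Alspach, The classification of Hamiltonian generalized Petersen graphs, \emph{J. Combin. Theory Ser. B} 34 (1983), 293--312.

\bibitem{AL} B. Alspach, J. Liu, On the Hamilton connectivity of generalized Petersen graphs, \emph{Discrete Math.} 309 (2009), 5461--5473.

\bibitem{AQ} B. Alspach, Y. Qin, Hamilton-connected Cayley graphs on Hamiltonian groups, \emph{European J. Combin.} 22 (2001), 777--787.

\bibitem{BP} S. Bonvicini, T. Pisanski, A novel characterization of cubic Hamiltonian graphs via the associated quartic graphs, \emph{Ars Math. Contemp.} 12 (2017), 1--24; arXiv:1508.01865.

\bibitem{BPZ} S. Bonvicini, T. Pisanski, A. \v{Z}itnik, On the Hamiltonian bicirculants, arXiv:2510.23420.

\bibitem{DW} M. Dupuis, S. Wagon, Laceable knights, \emph{Ars Math. Contemp.} 9 (2015), 115--124.

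\bibitem{Pe} W. Pensaert, \emph{Hamilton paths in generalized Petersen graphs}, Master's thesis, University of Waterloo, 2002.

\bibitem{Ri} R. B. Richter, Hamilton paths in generalized Petersen graphs, \emph{Discrete Math.} 313 (2013), 1338--1341.

\bibitem{Va} L. W. A. Vanderspek, \emph{Hamilton connected or Hamilton laceable generalized Petersen graphs}, Master's research paper, University of Waterloo, 2010.

\bibitem{WC} C. K. Wong, D. Coppersmith, A combinatorial problem related to multimodule memory organizations, \emph{J. ACM} 21 (1974), 392--402.

\end{thebibliography}

\end{document}
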